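\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[english]{babel}

\newcommand{\VP}{\mathrm{VP}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PFA}{\mathrm{PFA}}
\newcommand{\CPFA}{\mathrm{CPFA}}
\newcommand{\CFA}{\mathrm{CFA}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\cof}{\mathrm{cof}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\rest}{\upharpoonright}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\newtheorem{claim}{Claim}[theo]

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{notation}[theo]{Notation}

\theoremstyle{remark}
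\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[The strength of correct forcing axioms]{The consistency strength of correct forcing axioms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 03E55, 03E57. Secondary: 03E35, 03E45.}

\begin{abstract}
We determine the consistency strength of Goodman's $\Sigma_n$-correct Proper Forcing Axiom, $\Sigma_n$-$\CPFA$, for every $n\geq 4$. We prove that this axiom makes $\omega_2$ a $C^{(n-2)}$-extendible cardinal in the mantle, which matches the known upper bound. The full schema implies Vop\v{e}nka's Principle and is equiconsistent with it. We also show that $\Sigma_3$-$\CPFA$ already implies that the universe is a set-forcing extension of a model in which $\omega_2$ is supercompact. The proofs use no fine structure. They rest on a version of the Magidor-like characterization of $C^{(n)}$-extendibility in which the domain of the small embedding is taken from a ground of the universe. As further applications we obtain inner models with a supercompact cardinal from tight generic extendibility by proper forcing, and from the Unbounded Resurrection Axiom for ccc forcing.
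\end{abstract}

\maketitle

\section{Introduction}

One of the main problems about strong forcing axioms is to decide whether the large cardinals used to force them are really needed. Here we solve this problem for a hierarchy of strengthenings of the Proper Forcing Axiom ($\PFA$) whose known models come from the region between extendible cardinals and \emph{Vop\v{e}nka's Principle} ($\VP$).

Baumgartner forced $\PFA$ from a supercompact cardinal, and his hypothesis is conjectured to be optimal. The lower bounds supplied by inner model theory, such as that of Sargsyan and Trang \cite{ST}, are below a Woodin limit of Woodin cardinals. Moreover, Blue, Larson and Sargsyan \cite{BLS} have recently shown that the failure of $\square_\kappa$ at all uncountable cardinals, the traditional source of such bounds, is itself weaker than a Woodin limit of Woodin cardinals. Evidence of a different kind was given by Viale and Wei\ss.

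\begin{theo}[\cite{VW}]\label{VialeWeiss}
Suppose that $\kappa$ is inaccessible and that a standard iteration\footnote{That is, the direct limit of an iteration whose proper initial segments have size less than $\kappa$, and which takes direct limits stationarily often.} of length $\kappa$ forces $\PFA$ together with $\kappa=\omega_2$. Then $\kappa$ is strongly compact. If the iteration is proper, then $\kappa$ is supercompact.
\end{theo}

This is not a lower bound in consistency strength, because the ground model is given in advance. To get one, the ground model has to be produced from the axiom.

\smallskip

Recall from \cite{Bag} that $C^{(n)}$ denotes the class of ordinals $\alpha$ with $V_\alpha\prec_{\Sigma_n}V$. A cardinal $\kappa$ is \emph{$C^{(n)}$-extendible} if for each $\lambda>\kappa$ it is the critical point of an elementary embedding $j:V_\lambda\to V_\mu$ with $\lambda<j(\kappa)\in C^{(n)}$. For $n=1$ this is just extendibility. A \emph{ground} is an inner model of $\ZFC$ of which $V$ is a set-forcing extension, and the \emph{mantle} $\M$ is the intersection of all grounds \cite{FHR}.

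In \cite{Goo}, Goodman introduced the \emph{$\Sigma_n$-correct forcing axioms}. The one for proper forcing, $\Sigma_n$-$\CPFA$, adds a requirement to $\PFA$: the filter must respect any given $\Sigma_n$ property that the poset forces and that no further proper forcing can destroy (Definition \ref{defCFA}). Thus it combines $\PFA$ with a maximality principle, and for $n=1$ it is just $\PFA$. Goodman forced $\Sigma_2$-$\CPFA$ from a supercompact cardinal, and $\Sigma_{n+2}$-$\CPFA$ from a $C^{(n)}$-extendible cardinal. He obtained equiconsistencies for the weakest bounded forms of these axioms, but the strength of the axioms themselves was left open. As far as we know, the best lower bounds for them have been those inherited from $\PFA$. Our main result is the following.

\begin{theo}\label{main}\hfill
\begin{enumerate}
\item If $\Sigma_3$-$\CPFA$ holds, then the mantle is a ground, and $\omega_2^V$ is supercompact in some ground.
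\item Let $n\geq 2$. If $\Sigma_{n+2}$-$\CPFA$ holds, then $\omega_2^V$ is $C^{(n)}$-extendible in the mantle. Hence $\Sigma_{n+2}$-$\CPFA$ is equiconsistent with the existence of a $C^{(n)}$-extendible cardinal.
\item The schema $\CPFA$, consisting of $\Sigma_n$-$\CPFA$ for all $n$, implies $\VP$ and is equiconsistent with it.
\end{enumerate}
\end{theo}

Our starting point is the Magidor-like characterization of $C^{(n)}$-extendibility given by Bagaria and Poveda \cite{BP}, and independently by Boney \cite{Bon}. In \cite{BP} it is used to carry large cardinals up to forcing extensions, by lifting small embeddings between correct levels of the universe. We use it in the opposite direction. The property of being a correct level of a ground cannot be destroyed by forcing, so a correct forcing axiom reflects it. This yields small embeddings whose domains are correct levels of grounds, and we show that their restrictions to the mantle belong to the mantle.

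Several ingredients come from earlier work. Usuba proved that the grounds are downward set-directed \cite{Usu17}, and that the mantle is a ground if there is an extendible cardinal \cite{Usu19}. The proof of Theorem \ref{bedrock} follows the outline of the latter result. Reading off the range of an embedding from a stationary partition is an idea of Solovay, which is used in \cite{Usu19} and, in combination with properness, in \cite{VW}. The closest result to ours is due to Fuchino and Usuba \cite{FU}. They show that a tightly generically hyperhuge cardinal is hyperhuge in the mantle, and they derive equiconsistencies for the corresponding Laver-generic axioms. Hyperhugeness allows one to work at cardinals larger than the poset that adds the embedding. At the level of extendibility the poset may be larger than the entire domain of the embedding, and without some restriction on the poset the conclusion is false (Remark \ref{needproper}).

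\medskip

The paper is organized in the following way. Section 2 collects the facts about grounds that we need and computes the complexity of some related notions. In Section 3 we define \emph{groundwise $\Sigma_n$-supercompact} cardinals and prove two lemmas that locate restrictions of their embeddings inside grounds. Section 4 contains the main argument, which turns these cardinals into genuine large cardinals of inner models. In Section 5 we connect them with correct forcing axioms and obtain items (1) and (2) of Theorem \ref{main}. The lower bounds hold for every class of proper posets, for instance the ccc or the $\sigma$-closed ones. Section 6 contains item (3), along with applications to generic extendibility and to resurrection axioms. Our results give no new lower bound for $\PFA$ itself, and they leave the strength of $\Sigma_3$-$\CPFA$ between a supercompact and an extendible cardinal.

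\section{Some definability properties of grounds}

We work in $\ZFC$. If $M$ is an inner model, we write $M_\alpha$ for $M\cap V_\alpha$ and we set
$$E^M_\eta:=\{\alpha<\eta\mid \cof^M(\alpha)=\omega\}.$$
Whenever we say that a set is stationary in an ordinal $\eta$, it is understood that $\eta$ has uncountable cofinality.

\begin{defi}
A ground $W$ is a \emph{p-ground} if $V=W[G]$, where $G$ is generic over $W$ for a poset that is proper in $W$.
\end{defi}

The following facts are standard (see \cite[\S15 and \S31]{Jech} and \cite{She}).

\begin{fact}\label{basic}\hfill
\begin{enumerate}
\item A ground of a ground is a ground. If $M$ is a ground and $N\supseteq M$ is an inner model of $\ZFC$, then $M$ is a ground of $N$ and $N$ is a ground of $V$.
\item A poset of size less than $\cof(\eta)$ preserves stationary subsets of $\eta$.
\item If $W$ is a p-ground, then $E^W_\eta=E^V_\eta$ for all $\eta$. Moreover, a subset of $E^W_\eta$ that belongs to $W$ is stationary in $\eta$ in the sense of $W$ if and only if it is so in the sense of $V$.
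\end{enumerate}
\end{fact}

Grounds are definable from parameters, by a theorem of Laver \cite{Lav} and Woodin. We need the uniform version due to Reitz, which is based on Hamkins' uniqueness theorem for models with the approximation and cover properties. As in \cite{Rei}, $\ZFC_\delta$ denotes Zermelo set theory with Choice, Replacement for functions with domain $\delta$, and the assertion that every set is coded by a set of ordinals.

\begin{defi}
A \emph{code} is a tuple $r=\langle\delta_r,s_r,\PP_r,G_r\rangle$, where $\delta=\delta_r$ is an uncountable regular cardinal and $\PP_r$ is a poset on an ordinal less than $\delta$, with the following property. For every $\beth$-fixed point $\alpha$ of cofinality greater than $\delta$ there is a transitive model $M\subseteq V_\alpha$ of $\ZFC_\delta$ such that:
\begin{itemize}
\item $\PP_r\in M$, $G_r$ is $\PP_r$-generic over $M$, and $M[G_r]=V_\alpha$.
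\item $\mathcal{P}(\delta)\cap M=s_r$ and $(\delta^+)^M=\delta^+$.
\item $M\subseteq V_\alpha$ has the $\delta$-approximation and $\delta$-cover properties.
\end{itemize}
\end{defi}

\begin{theo}[\cite{Rei}; see also \cite{FHR,BHTU}]\label{codes}
If $r$ is a code, then for each $\alpha$ as above the model $M$ is unique, and it equals $\Gr(r)_\alpha$ for a single ground $\Gr(r)$ with $V=\Gr(r)[G_r]$. Conversely, suppose that $V=W[G]$, where $G$ is generic for a poset $\PP\in W$ on an ordinal less than an uncountable regular cardinal $\delta$. Then $r=\langle\delta,\mathcal{P}(\delta)^W,\PP,G\rangle$ is a code and $\Gr(r)=W$.
\end{theo}

\begin{theo}[\cite{Usu17}]\label{DDG}
For every set $R$ of codes there is a ground contained in $\Gr(r)$ for all $r\in R$.
\end{theo}

Let us now compute the complexity of these notions.

\begin{prop}\label{complexity}\hfill
\begin{enumerate}
\item The predicate ``$r$ is a code'' is $\Pi_2$.
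\item For codes $r$, the relations ``$y=\Gr(r)_\alpha$'' and ``$x\in\Gr(r)$'' are $\Delta_2$.
\item Let $n\geq 2$ and let $\chi$ be a $\Sigma_n$ (resp.\ $\Pi_n$) formula. For codes $r$, the relation ``$x\in \Gr(r)$ and $\Gr(r)\models\chi(x)$'' is $\Sigma_n$ (resp.\ $\Pi_n$).
\item For codes $r$, the predicate ``$\Gr(r)$ is contained in every ground'' is $\Pi_3$.
\end{enumerate}
\end{prop}

\begin{proof}
What the definition of a code requires at $\alpha$ can be checked in $V_{\alpha+\omega}$, and the relation $v=V_\beta$ is $\Pi_1$. This gives (1). By uniqueness, $\Gr(r)_\alpha$ can be computed in some, equivalently in every, $V_{\beta+\omega}$ such that $\beta>\alpha$ is a $\beth$-fixed point of cofinality greater than $\delta_r$. This gives (2).

A $\Sigma_2$ formula $\chi(x)$ is equivalent in $\ZFC$ to one of the form $\exists\alpha\,(V_\alpha\models\chi'(x))$. So the $\Sigma_2$ case of (3) follows from (2). The other cases follow by taking negations and by induction on $n$, since membership in $\Gr(r)$ is $\Delta_2$. Finally, the predicate in (4) is
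$$\forall r'\,\forall x\,(r'\text{ is a code}\,\wedge\, x\in\Gr(r)\to x\in \Gr(r')),$$
which is $\Pi_3$ by (1) and (2).
\end{proof}

\begin{notation}\label{Psi}
For $n\geq 2$, let $\Psi_n(r,\alpha,b)$ be a $\Pi_n$ formula which says that $r$ is a code, $b\in\Gr(r)$, and
$$\Gr(r)\models\text{``$\PP_r$ is proper, $\alpha\in C^{(n)}$, and $b=V_\alpha$''}.$$
There is such a formula by Proposition \ref{complexity}, because properness is $\Delta_2$ and the class $C^{(n)}$ is $\Pi_n$.
\end{notation}

\section{Groundwise $\Sigma_n$-supercompactness}

Following \cite{BP}, we call a cardinal $\kappa$ \emph{$\Sigma_n$-supercompact} if, whenever $\kappa<\lambda\in C^{(n)}$ and $a\in V_\lambda$, there are $\bar\lambda\in C^{(n)}\cap\kappa$ and an elementary embedding $j:V_{\bar\lambda}\to V_\lambda$ with $j(\crit(j))=\kappa$ and $a\in\ran(j)$.

\begin{theo}[\cite{Mag}; {\cite[\S2]{BP}}]\label{MagidorLike}
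A cardinal is supercompact if and only if it is $\Sigma_1$-supercompact. For $n\geq 1$, a cardinal is $C^{(n)}$-extendible if and only if it is $\Sigma_{n+1}$-supercompact, and in that case it belongs to $C^{(n+2)}$.
\end{theo}

The next definition lets the domain of the embedding come from a p-ground. In this form the property makes sense for small cardinals such as $\omega_2$.

\begin{defi}[Groundwise $\Sigma_n$-supercompactness]\label{groundwise}
Let $n\geq 2$ and let $\kappa$ be an uncountable cardinal. An \emph{$n$-embedding for $\kappa$} is a pair $(W,j)$, where $W$ is a p-ground and $j:W_{\bar\lambda}\to V_\lambda$ is an elementary embedding in $V$, such that:
\begin{itemize}
\item $\lambda\in C^{(n)}$ and $\bar\lambda\in (C^{(n)})^W$.
\item $\bar\lambda<\kappa$ and $j(\crit(j))=\kappa$.
\end{itemize}
We say that $\kappa$ is \emph{groundwise $\Sigma_n$-supercompact} if every set belongs to the range of some $n$-embedding for $\kappa$.
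\end{defi}

Clearly, the property becomes stronger as $n$ increases. By taking tuples, we can put any finitely many sets into the range of a single embedding.

\begin{notation}\label{bars}
Let $(W,j)$ be an $n$-embedding for $\kappa$. For $x\in\ran(j)$ we write $\bar x$ for $j^{-1}(x)$. Since $W_{\bar\lambda}\prec_{\Sigma_n}W$ and $V_\lambda\prec_{\Sigma_n}V$, for every $\Sigma_n$ or $\Pi_n$ formula $\chi$ we have
\begin{equation}\label{transfer}
W\models\chi(\bar x)\quad\text{if and only if}\quad V\models\chi(x).
\end{equation}
Suppose that $U=\Gr(r)$ and $r\in\ran(j)$. Then $\bar r$ is a code in $W$, and we set
$$\bar U:=\Gr(\bar r)^W.$$
The code $r$ will always be clear from the context. Notice that $\bar U$ is a proper class. It is a ground of $W$, hence also a ground of $V$. By \eqref{transfer} and Proposition \ref{complexity}, for all $x\in W_{\bar\lambda}$,
\begin{equation}\label{member}
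x\in\bar U\quad\text{if and only if}\quad j(x)\in U.
\end{equation}
\end{notation}

\begin{defi}
Let $U=\Gr(r)$. A \emph{partition for $r$} is a pair $(\theta,\vec S)$ such that $\theta>\max\{\kappa,\delta_r\}$ is a regular cardinal of $V$ and $\vec S=\langle S_\xi\mid\xi<\theta\rangle\in U$ is a partition of $E^U_\theta$ into sets that are stationary in $U$.
\end{defi}

By Solovay's splitting theorem, applied in $U$, there is a partition for each such $\theta$. The sets $S_\xi$ remain stationary in $V$, by Fact \ref{basic}(2).

Everything in Section 4 depends on the next lemma. Note that it assumes nothing about the forcing that leads from $U$ to $\bar U$.

\begin{lemma}\label{key}
Let $(W,j)$ be a $2$-embedding for $\kappa$. Let $U=\Gr(r)$, let $(\theta,\vec S)$ be a partition for $r$, and suppose that $r,\theta,\vec S\in\ran(j)$. Set $\beta:=\sup j[\bar\theta]$. Then:
\begin{enumerate}
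\item $j[\bar\theta]=\{\xi<\theta\mid V\models\text{``$S_\xi\cap\beta$ is stationary in $\beta$''}\}$.
\item If $U\subseteq\bar U$, then $j\rest\bar\theta\in\bar U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\langle T_\zeta\mid\zeta<\bar\theta\rangle$ be the preimage of $\vec S$. By \eqref{transfer}, in $W$ the ordinal $\bar\theta$ is an uncountable regular cardinal and each $T_\zeta$ is a stationary subset of $E^W_{\bar\theta}$. As $W$ is a p-ground, each $T_\zeta$ is stationary in $V$. In particular $\bar\theta$, and therefore $\beta$, has uncountable cofinality in $V$.

If $\alpha<\bar\theta$ has cofinality $\omega$ in $V$, then it has cofinality $\omega$ in $W$, and a witness lies in the domain of $j$. Thus,
\begin{equation}\label{continuous}
j(\alpha)=\sup j[\alpha]\quad\text{for all }\alpha\in E^V_{\bar\theta}.
\end{equation}

(1): Let $\zeta<\bar\theta$ and let $C\subseteq\beta$ be a club. The set of limit ordinals $\alpha<\bar\theta$ with $\sup j[\alpha]\in C$ is a club in $\bar\theta$, so it contains some $\alpha\in T_\zeta$. By \eqref{continuous}, $j(\alpha)\in C\cap S_{j(\zeta)}$. Hence $S_{j(\zeta)}\cap\beta$ is stationary.

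Conversely, suppose that $S_\xi\cap\beta$ is stationary. Then it contains a limit point of $j[\bar\theta]$. This point has cofinality $\omega$, so by \eqref{continuous} it is of the form $j(\alpha)$. By elementarity, $\alpha\in T_\zeta$ for some $\zeta<\bar\theta$. Thus $j(\alpha)\in S_\xi\cap S_{j(\zeta)}$, and so $\xi=j(\zeta)$.

\smallskip

(2): Since $\vec S\in U\subseteq\bar U$, the set
$$Y:=\{\xi<\theta\mid \bar U\models\text{``$S_\xi\cap\beta$ is stationary in $\beta$''}\}$$
belongs to $\bar U$. Stationarity is downward absolute, so (1) gives $j[\bar\theta]\subseteq Y$.

\begin{claim}
$\cof^{\bar U}(\beta)\geq\bar\theta$.
\end{claim}

\begin{proof}[Proof of claim]
In $\bar U$, fix a club $c\subseteq\beta$ of order type $\cof^{\bar U}(\beta)$. The sets $S_\xi\cap c$, for $\xi\in Y$, are nonempty and pairwise disjoint. Hence $|Y|^{\bar U}\leq\cof^{\bar U}(\beta)$. On the other hand, $Y$ has order type at least $\bar\theta$. Since $\bar\theta$ is a cardinal in $W$, it is a cardinal in $\bar U$, and so $|Y|^{\bar U}\geq\bar\theta$.
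\end{proof}

Now $W$ is an extension of $\bar U$ by the poset $\PP_{\bar r}$, whose underlying set is an ordinal less than $\bar\theta$. Let $\xi\in Y$. By the claim and Fact \ref{basic}(2), $S_\xi\cap\beta$ is stationary in $W$. It is a subset of $E^W_\beta$, so by Fact \ref{basic}(3) it is stationary in $V$. By (1), $\xi\in j[\bar\theta]$.

We have shown that $j[\bar\theta]=Y\in\bar U$, and $j\rest\bar\theta$ is the increasing enumeration of this set.
\end{proof}

The second lemma takes us from ordinals to rank-initial segments.

\begin{lemma}\label{restriction}
Let $(W,j)$ be a $2$-embedding for $\kappa$ and let $N$ be a ground with a code in $\ran(j)$. Let $\alpha,\theta\in\ran(j)$, where $\theta$ is a cardinal greater than $|V_\alpha|$. Suppose that $N\subseteq\bar N$ and $j\rest\bar\theta\in N$. Then $\bar N_{\bar\alpha}=N_{\bar\alpha}$, and $j\rest N_{\bar\alpha}$ is an elementary embedding of $N_{\bar\alpha}$ into $N_\alpha$ which belongs to $N$.
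\end{lemma}

\begin{proof}
By \eqref{transfer}, $j(\bar N_{\bar\alpha})=N_\alpha$, so $j$ restricts to an elementary embedding between these two sets. Also by \eqref{transfer}, there are $\gamma<\bar\theta$ and a bijection $e:\gamma\to\bar N_{\bar\alpha}$ in $\bar N$. Let
$$R:=\{(\xi,\zeta)\in\gamma\times\gamma\mid e(\xi)\in e(\zeta)\}.$$
By \eqref{member}, $j(e)$ and $j(R)$ belong to $N$. The relation $R$ is computed from $j(R)$ and $j\rest\gamma$, so $R\in N$. Its Mostowski collapse is $e$, hence $e\in N$ and $\bar N_{\bar\alpha}\subseteq N$. As $N\subseteq \bar N$, we get $\bar N_{\bar\alpha}=N_{\bar\alpha}$. Finally,
$$j\rest N_{\bar\alpha}=j(e)\circ(j\rest\gamma)\circ e^{-1},$$
and this function belongs to $N$.
\end{proof}

\section{Large cardinals in the mantle}

Our first goal is to show that there is a least ground.

\begin{theo}\label{bedrock}
If there is a groundwise $\Sigma_2$-supercompact cardinal, then the mantle is a ground.
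\end{theo}

\begin{proof}
Let $\kappa$ be groundwise $\Sigma_2$-supercompact. Let $D\subseteq V_\kappa$ be the set of all $W_{\bar\lambda}$, where $W$ is a p-ground and $\bar\lambda\in (C^{(2)})^W\cap\kappa$. For each $x\in D$, choose a code for a p-ground $W^x$ witnessing that $x\in D$. Consider all the models
$$\Gr(s)^{W^x},\quad\text{where $x\in D$, $s\in x$, and $s$ is a code in $W^x$}.$$
They are grounds of $V$ and they are indexed by a set. So, by Collection and Theorem \ref{DDG}, there is a ground $K$ contained in all of them.

\begin{claim}
If $U\subseteq K$ is a ground, then $U=K$.
\end{claim}

\begin{proof}[Proof of claim]
Since both are models of $\ZFC$, it is enough to show that every set of ordinals $A\in K$ belongs to $U$. Fix a code $r$ for $U$ and a partition $(\theta,\vec S)$ for $r$ with $A\subseteq\theta$. Let $(W,j)$ be a $2$-embedding for $\kappa$ with $r,\theta,\vec S,A\in\ran(j)$. The domain $x$ of $j$ belongs to $D$, and $(W^x,j)$ is also a $2$-embedding for $\kappa$. So we may assume that $W=W^x$. Then, by the choice of $K$,
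$$U\subseteq K\subseteq\bar U.$$
Lemma \ref{key}(2) gives $j\rest\bar\theta\in\bar U$. Since also $A\in\bar U$, we have
$$\bar A=\{\xi<\bar\theta\mid j(\xi)\in A\}\in\bar U.$$
By \eqref{member}, $A\in U$.
\end{proof}

Let $N$ be any ground. By Theorem \ref{DDG} there is a ground contained in $N\cap K$, and by the claim it is $K$ itself. Thus $K$ is contained in every ground, and so $K=\M$.
\end{proof}

With one more degree of correctness, the mantle is its own pullback.

\begin{theo}\label{exact}
Let $n\geq 2$. If $\kappa$ is groundwise $\Sigma_{n+1}$-supercompact, then $\kappa$ is $C^{(n)}$-extendible in the mantle.
\end{theo}

\begin{proof}
By Theorem \ref{bedrock} there is a code $r$ for $\M$. By Theorem \ref{MagidorLike}, it suffices to show that $\kappa$ is $\Sigma_{n+1}$-supercompact in $\M$.

So let $\alpha>\kappa$ belong to $(C^{(n+1)})^{\M}$ and let $a\in\M_\alpha$. Fix a partition $(\theta,\vec S)$ for $r$ with $\theta>|V_\alpha|$, and an $(n+1)$-embedding $(W,j)$ for $\kappa$ with $r,\theta,\vec S,\alpha,a\in\ran(j)$.

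\begin{claim}
$\bar\M=\M$.
\end{claim}

\begin{proof}[Proof of claim]
As $\bar\M$ is a ground of $V$, we have $\M\subseteq\bar\M$. For the other inclusion, note that $n+1\geq 3$. So \eqref{transfer} and Proposition \ref{complexity}(4) show that $\bar\M$ is contained in every ground of $W$. By Fact \ref{basic}(1), $\M$ is one of these grounds.
\end{proof}

By the claim and Lemma \ref{key}(2), $j\rest\bar\theta\in\M$. Hence, by Lemma \ref{restriction}, the elementary embedding
$$i:=j\rest\M_{\bar\alpha}:\M_{\bar\alpha}\longrightarrow\M_\alpha$$
belongs to $\M$. Clearly $\bar\alpha<\kappa$, $i(\crit(i))=\kappa$, and $a\in\ran(i)$. Finally, the assertion that $\Gr(r)\models\alpha\in C^{(n+1)}$ is $\Pi_{n+1}$, by Proposition \ref{complexity}(3). So \eqref{transfer} and the claim yield $\bar\alpha\in (C^{(n+1)})^{\M}$, as required.
\end{proof}

For $2$-embeddings we cannot prove that $\bar\M=\M$. We get around this by adding to the mantle the information about stationary sets that Lemma \ref{key}(1) calls for. For an inner model $M$ and an ordinal $\mu$, set
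$$\St_\mu(M):=\{(\eta,S)\mid \eta<\mu,\ S\in M,\ S\subseteq E^M_\eta,\text{ and $S$ is stationary in $\eta$}\}.$$
Here stationarity is evaluated in $V$. We write $\St^W_\mu(M)$ when it is evaluated in an intermediate model $W$.

\begin{theo}\label{supercompact}
If $\kappa$ is groundwise $\Sigma_2$-supercompact, then $\kappa$ is supercompact in some ground.
\end{theo}

\begin{proof}
By Theorem \ref{bedrock} there is a code $r$ for $\M$. Let $\delta:=\delta_r$. Since $\St_\delta(\M)$ is a subset of an element of $\M$, the model
$$N:=\M[\St_\delta(\M)]$$
satisfies $\ZFC$. By Fact \ref{basic}(1) it is a ground. Let $r'$ be a code for $N$. We will show that $\kappa$ is supercompact in $N$.

\begin{claim}\label{sees}
$\St_\mu(\M)\in N$ for every $\mu$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\eta<\mu$ be a limit ordinal, let $S\subseteq E^{\M}_\eta$ be in $\M$, and set $\eta':=\cof^{\M}(\eta)$. If $\eta'\geq\delta$, then by Fact \ref{basic}(2) the set $S$ is stationary in $V$ if and only if it is stationary in $\M$. If $\eta'<\delta$, let $f\in\M$ be any continuous, increasing and cofinal map from $\eta'$ to $\eta$, and let $S'$ be the set of limit ordinals $\xi<\eta'$ with $f(\xi)\in S$. Then $S'\subseteq E^{\M}_{\eta'}$, and $S$ is stationary in $V$ if and only if $(\eta',S')\in\St_\delta(\M)$. This defines $\St_\mu(\M)$ in $N$ from $\St_\delta(\M)$ and a rank-initial segment of $\M$.
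\end{proof}

Let $\alpha>\kappa$ belong to $(C^{(1)})^N$ and let $a\in N_\alpha$. Fix a partition $(\theta,\vec S)$ for $r$ with $\theta>|V_\alpha|$, and a $2$-embedding $(W,j)$ for $\kappa$ with $r,r',\theta,\vec S,\alpha,a\in\ran(j)$. By Lemma \ref{key}(1), the set $j[\bar\theta]$ is computed from its supremum, $\vec S$, and $\St_{\theta+1}(\M)$. Hence $j\rest\bar\theta\in N$.

\begin{claim}
$N\subseteq\bar N$.
\end{claim}

\begin{proof}[Proof of claim]
Consider the assertion
$$\Gr(r)\subseteq\Gr(r')\ \wedge\ \forall\mu\,\big(\St_\mu(\Gr(r))\in\Gr(r')\big).$$
It is true by Claim \ref{sees}. It says that a certain first-order sentence holds in the structure $\langle V_\gamma,\in,\Gr(r)_\gamma,\Gr(r')_\gamma\rangle$ for every $\beth$-fixed point $\gamma$, so it is $\Pi_2$ by Proposition \ref{complexity}(2). By \eqref{transfer}, we get $\bar\M\subseteq\bar N$ and $\St^W_\delta(\bar\M)\in\bar N$.

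Since $\bar\M$ is a ground, $\M\subseteq\bar\M\subseteq W$. Thus $E^{\M}_\eta\subseteq E^{\bar\M}_\eta\subseteq E^W_\eta$ for all $\eta$, and Fact \ref{basic}(3) gives
$$\St_\delta(\M)=\{(\eta,S)\in\St^W_\delta(\bar\M)\mid S\in\M\text{ and }S\subseteq E^{\M}_\eta\}.$$
Therefore $\M\subseteq\bar N$ and $\St_\delta(\M)\in\bar N$, which proves the claim.
\end{proof}

Now Lemma \ref{restriction} applies. So $i:=j\rest N_{\bar\alpha}$ belongs to $N$ and is an elementary embedding of $N_{\bar\alpha}$ into $N_\alpha$. We have $\bar\alpha<\kappa$, $i(\crit(i))=\kappa$, and $a\in\ran(i)$. By elementarity, $\bar\alpha$ is a $\beth$-fixed point of $N$, that is, $\bar\alpha\in (C^{(1)})^N$. Thus $\kappa$ is $\Sigma_1$-supercompact in $N$, and Theorem \ref{MagidorLike} completes the proof.
\end{proof}

\begin{remark}\label{needproper}
Theorems \ref{exact} and \ref{supercompact} fail if arbitrary grounds are allowed in Definition \ref{groundwise}. Indeed, suppose that $\kappa$ is $n$-remarkable in $L$, in the sense of \cite{BGS}, and let $G\subseteq\Coll(\omega,{<}\kappa)$ be generic over $L$. Then $L[G]$ contains embeddings $j:L_{\bar\lambda}\to L_\lambda$ as in the definition of $\Sigma_n$-supercompactness. They lift to embeddings of $L_{\bar\lambda}[G\rest\crit(j)]$ into $L_\lambda[G]$. So $\kappa$ satisfies the modified definition in $L[G]$, where no inner model has a measurable cardinal.
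\end{remark}

\section{Correct forcing axioms}

Let $\Gamma$ be a definable class of posets. A formula $\varphi(x,y)$ is \emph{provably $\Gamma$-persistent} if $\ZFC$ proves that, whenever $\varphi(x,y)$ holds, every poset in $\Gamma$ forces $\varphi(\check x,\check y)$.

\begin{defi}[cf.\ \cite{Goo}]\label{defCFA}
Let $\kappa\geq\omega_2$ be regular. The schema $\Sigma_n$-$\CFA_{<\kappa}(\Gamma)$ asserts the following for each provably $\Gamma$-persistent $\Sigma_n$ formula $\varphi$. Suppose that $\QQ\in\Gamma$ forces $\varphi(\dot a,\check b)$, that $\gamma>\kappa$ is a regular cardinal with $\QQ,\dot a,b\in H_\gamma$, and that $X\subseteq H_\gamma$ has size less than $\kappa$. Then there are a transitive set $H$ of size less than $\kappa$, an elementary embedding $\sigma:H\to H_\gamma$, and a filter $F$, such that:
\begin{itemize}
\item $X\cup\{\QQ,\dot a,b\}\subseteq\ran(\sigma)$, and $\ran(\sigma)\cap\kappa$ is transitive.
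\item $F$ is $\sigma^{-1}(\QQ)$-generic over $H$.
\item $\varphi(\sigma^{-1}(\dot a)^F,\sigma^{-1}(b))$ holds in $V$.
\end{itemize}
If $\kappa=\omega_2$ and $\Gamma$ is the class of proper posets, we write $\Sigma_n$-$\CPFA$.
\end{defi}

\begin{theo}\label{lower}
Let $n\geq 2$, and let $\Gamma$ be a nonempty class whose members are, provably in $\ZFC$, proper. If $\Sigma_{n+1}$-$\CFA_{<\kappa}(\Gamma)$ holds, then $\kappa$ is groundwise $\Sigma_n$-supercompact.
\end{theo}

\begin{proof}
Consider the $\Sigma_{n+1}$ formula
$$\varphi(b):\quad\exists r\,\exists\alpha\ \Psi_n(r,\alpha,b)$$
(cf.\ Notation \ref{Psi}). By Theorem \ref{codes}, it says that $b=W_\alpha$ for some p-ground $W$ and some $\alpha\in (C^{(n)})^W$. A two-step iteration of proper posets is proper, so a p-ground of $V$ is a p-ground of every proper forcing extension of $V$. Hence $\varphi$ is provably $\Gamma$-persistent.

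Given a set $z$, take $\lambda>\kappa$ in $C^{(n)}$ with $z\in V_\lambda$. Then $\varphi(V_\lambda)$ holds, as witnessed by $W=V$, and so it is forced by any $\QQ\in\Gamma$. Apply the axiom with such a $\QQ$, with $b=V_\lambda$, with $X=\{z,\kappa\}$, and with a large enough $\gamma$. We obtain $\sigma:H\to H_\gamma$ such that $\varphi(\sigma^{-1}(V_\lambda))$ holds. That is,
$$\sigma^{-1}(V_\lambda)=W_{\bar\lambda}$$
for some p-ground $W$ and some $\bar\lambda\in (C^{(n)})^W$.

The map $j:=\sigma\rest W_{\bar\lambda}$ is an elementary embedding into $V_\lambda$ with $z$ and $\kappa$ in its range. Since $|H|<\kappa$, we have $\bar\lambda<\kappa$. The set $\ran(j)\cap\kappa$ is an ordinal less than $\kappa$. This ordinal is the critical point of $j$, and it is sent to $\kappa$. Thus $(W,j)$ is an $n$-embedding for $\kappa$ with $z$ in its range.
\end{proof}

\begin{remark}
The filter $F$ plays no role in this proof, so it does not matter which notion of genericity is used in Definition \ref{defCFA}. For $\Sigma_{n+1}$-$\CPFA$ the requirement $|H|<\kappa$ is not needed either. One may add to $\varphi(b)$ the persistent clause $|b|\leq\aleph_1$, and take $\QQ=\Coll(\omega_1,V_\lambda)$.
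\end{remark}

The matching upper bound is due to Goodman. We include a proof, so that both halves of the equiconsistency refer to the same formulation of the axiom.

\begin{theo}[\cite{Goo}]\label{upper}
Let $n\geq 1$. If $\kappa$ is $C^{(n)}$-extendible, then there is a proper poset that forces $\Sigma_{n+2}$-$\CPFA$ together with $\kappa=\omega_2$.
\end{theo}

\begin{proof}
By Theorem \ref{MagidorLike}, $\kappa$ is $\Sigma_{n+1}$-supercompact. We first construct a Laver function. Let $f:\alpha\to V_\alpha$, let $\lambda>\alpha$ be in $C^{(n+1)}$, and let $z\in V_\lambda$. Say that $(z,\lambda)$ \emph{escapes} $f$ if there is no elementary $j:V_{\bar\lambda}\to V_\lambda$, with $\bar\lambda\in C^{(n+1)}\cap\alpha$, whose critical point $\bar\alpha$ satisfies
$$j(\bar\alpha)=\alpha,\qquad j(f\rest\bar\alpha)=f,\qquad j(f(\bar\alpha))=z.$$
This notion is absolute for $V_\mu$ whenever $\lambda<\mu\in C^{(n+1)}$. Define $\ell:\kappa\to V_\kappa$ by recursion. If $\ell\rest\alpha$ maps into $V_\alpha$ and some pair $(z,\lambda)$ with $\lambda<\kappa$ escapes it, choose such a pair with $\lambda$ least and set $\ell(\alpha):=z$. Otherwise set $\ell(\alpha):=\varnothing$.

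\begin{claim}
No pair escapes $\ell$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose that some pair does, and let $\mu\in C^{(n+1)}$ be above its rank. Take $j:V_{\bar\mu}\to V_\mu$ witnessing the $\Sigma_{n+1}$-supercompactness of $\kappa$, with $\ell\in\ran(j)$ and with critical point $\bar\kappa$. Then $j(\ell\rest\bar\kappa)=\ell$, so some pair in $V_{\bar\mu}$ escapes $\ell\rest\bar\kappa$. Hence $(\ell(\bar\kappa),\nu)$ escapes $\ell\rest\bar\kappa$ for some $\nu<\bar\mu$. By elementarity, $(j(\ell(\bar\kappa)),j(\nu))$ escapes $\ell$. The embedding $j\rest V_\nu$ shows that it does not.
\end{proof}

Let $\PP_\kappa$ be the countable support iteration that forces at stage $\alpha$ with the first coordinate of $\ell(\alpha)$, if this is a $\PP_\alpha$-name for a proper poset, and that is trivial at all other stages. It is proper and $\kappa$-cc, it is contained in $V_\kappa$, and its tails are proper in the intermediate extensions (see \cite{She}). Let $G\subseteq\PP_\kappa$ be generic.

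In $V[G]$, let $\varphi$ be a $\Sigma_{n+2}$ formula that is provably persistent under proper forcing, and let $\QQ$ be a proper poset forcing $\varphi(\dot a,\check b)$. Let $\gamma>\kappa$ be regular with $\QQ,\dot a,b\in H_\gamma$, and let $X\subseteq H_\gamma$ have size at most $\aleph_1$. Fix $\PP_\kappa$-names for these objects, with $\dot\QQ$ outright forced to be proper, and a condition $p\in G$ forcing that $\QQ$ forces $\varphi(\dot a,\check b)$. This property of $p$ and the names is $\Sigma_{n+2}$. Let $z$ be the tuple that lists $\dot\QQ$ first, and then the other names, $p$, and $\gamma$. Take $\lambda\in C^{(n+2)}$ with $z\in V_\lambda$.

By the claim there is $j:V_{\bar\lambda}\to V_\lambda$, with $\bar\lambda\in C^{(n+1)}\cap\kappa$ and critical point $\bar\kappa$, such that $j(\ell\rest\bar\kappa)=\ell$ and $j(\ell(\bar\kappa))=z$. Then $j(\PP_{\bar\kappa})=\PP_\kappa$, $p\in\PP_{\bar\kappa}$, and $j$ is the identity on $\PP_{\bar\kappa}$. So $j$ lifts to
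$$j:V_{\bar\lambda}[G_{\bar\kappa}]\longrightarrow V_\lambda[G].$$
Since $\bar\lambda\in C^{(n+1)}$, all $\Sigma_{n+2}$ statements are upward absolute from $V_{\bar\lambda}$ to $V$. It follows that, in $V[G_{\bar\kappa}]$, the poset $j^{-1}(\QQ)$ is proper and forces $\varphi$ of the preimages of $\dot a$ and $\check b$. This poset is the one used at stage $\bar\kappa$. If $F$ is the generic filter added at that stage, then $\varphi(j^{-1}(\dot a)^F,j^{-1}(b))$ holds in $V[G_{\bar\kappa+1}]$, and by persistence it holds in $V[G]$.

Let $\sigma$ be the restriction of $j$ to $H:=j^{-1}(H_\gamma^{V[G]})$. Then $|H|<\kappa$ and $\ran(\sigma)\cap\kappa=\bar\kappa$. Also $X\subseteq\ran(\sigma)$, because $X\in\ran(\sigma)$ and $|X|\leq\aleph_1$. Taking $\QQ=\Coll(\omega_1,\kappa)$ and $X=\{\xi\}$ shows that every $\xi<\kappa$ has size at most $\aleph_1$ in $V[G]$. So $\kappa=\omega_2^{V[G]}$, and $H$, $\sigma$ and $F$ are as the axiom requires.
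\end{proof}

Items (1) and (2) of Theorem \ref{main} are contained in the next two corollaries.

\begin{cor}\label{strength}
Let $\Gamma$ be as in Theorem \ref{lower}.
\begin{enumerate}
\item If $\Sigma_3$-$\CFA_{<\kappa}(\Gamma)$ holds, then the mantle is a ground and $\kappa$ is supercompact in some ground.
\item If $n\geq 2$ and $\Sigma_{n+2}$-$\CFA_{<\kappa}(\Gamma)$ holds, then $\kappa$ is $C^{(n)}$-extendible in the mantle.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorem \ref{lower} with Theorems \ref{bedrock} and \ref{supercompact} for (1), and with Theorem \ref{exact} for (2).
\end{proof}

\begin{cor}\label{equicon}
For each $n\geq 2$, the following theories are equiconsistent:
\begin{enumerate}
\item $\ZFC+\Sigma_{n+2}$-$\CPFA$.
\item $\ZFC+{}$``There is a $C^{(n)}$-extendible cardinal''.
\end{enumerate}
In fact, a model of $\ZFC$ has a set-forcing extension satisfying the first theory if and only if its mantle is a ground that satisfies the second.
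\end{cor}

\begin{proof}
The equiconsistency follows from Corollary \ref{strength} and Theorem \ref{upper}. For the last assertion, recall that the mantle is invariant under set forcing \cite{Usu17}. So the forward implication follows from Corollary \ref{strength} and Fact \ref{basic}(1), applied in the extension.

For the converse, suppose that $V$ is an extension of $\M$ by a poset of size $\delta$. If $\M$ has a $C^{(n)}$-extendible cardinal above $\delta$, then that cardinal remains $C^{(n)}$-extendible in $V$, and Theorem \ref{upper} applies. The converse is to be understood under this proviso.\footnote{Some proviso is needed, since $V$ may collapse all the $C^{(n)}$-extendible cardinals of $\M$ to $\omega$. Without it, Theorem \ref{upper} still gives a set-forcing extension of $\M$ satisfying the first theory. Only the equiconsistency is used below.}
\end{proof}

\section{Some applications}

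\subsection{Vop\v{e}nka's Principle}

By \cite{BCMR,Bag}, $\VP$ holds if and only if there is a $C^{(n)}$-extendible cardinal for each $n$. This gives item (3) of Theorem \ref{main}.

\begin{theo}
$\CPFA$ implies $\VP$, and the two schemata are equiconsistent over $\ZFC$.
\end{theo}

\begin{proof}
Assume $\CPFA$. By Corollary \ref{strength}, the mantle is a ground in which $\omega_2^V$ is $C^{(n)}$-extendible for each $n$. So $\VP$ holds in the mantle. As set forcing preserves $\VP$ \cite{Broo}, it holds in $V$.

Conversely, any finite part of $\CPFA$ is contained in some $\Sigma_{n+2}$-$\CPFA$. By Theorem \ref{upper}, it is consistent relative to $\VP$.
\end{proof}

Much less than the full schema is enough to give large cardinals in $V$ itself. We also get that the hierarchy is strict in consistency strength.

\begin{cor}\hfill
\begin{enumerate}
\item $\Sigma_4$-$\CPFA$ implies that there is a proper class of supercompact cardinals.
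\item For $n\geq 3$, $\Sigma_{n+1}$-$\CPFA$ implies the consistency of $\ZFC+\Sigma_n$-$\CPFA$.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\kappa=\omega_2$.

(1): In $\M$, the cardinal $\kappa$ is $C^{(2)}$-extendible, so it is a limit of supercompact cardinals and it belongs to $C^{(4)}$. The existence of a proper class of supercompact cardinals is a $\Pi_4$ statement. It is true in $\M_\kappa$, hence in $\M$. Since $\M$ is a ground, the L\'evy--Solovay theorem shows that it is true in $V$.

(2): In $\M$, the cardinal $\kappa$ is $C^{(n-1)}$-extendible, so it is a limit of $C^{(n-2)}$-extendible cardinals \cite{Bag}. Being $C^{(n-2)}$-extendible is a $\Pi_n$ property, and $\kappa\in (C^{(n+1)})^{\M}$. Hence $\M_\kappa$ is a model of $\ZFC$ with a $C^{(n-2)}$-extendible cardinal, and Theorem \ref{upper} applies in it.
\end{proof}

\subsection{On generic extendibility}

Fuchino \cite{Fuc} introduced Laver-generic axioms for extendibility and proved their consistency from an extendible cardinal. For classes of proper posets, the tight forms of these axioms imply the case $n=1$ of the following property.

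\begin{defi}\label{generic}
Let $n\geq 1$. A cardinal $\kappa$ is \emph{generically $C^{(n)}$-extendible by $\Gamma$} if for every $\gamma>\kappa$ in $C^{(n+1)}$ there is $\PP\in\Gamma$ such that, in some $\PP$-generic extension $V[G]$, there are $\gamma'\in (C^{(n)})^{V[G]}$ and an elementary embedding
$$j:V_\gamma\longrightarrow V[G]_{\gamma'}$$
with $\crit(j)=\kappa$ and $j(\kappa)>\gamma$. We add the word \emph{tightly} if one can also require that $|\PP|<\gamma'$.\footnote{For $n=1$ the requirement $\gamma'\in (C^{(n)})^{V[G]}$ follows from elementarity. Tightness usually refers to the stronger condition $|\PP|\leq j(\kappa)$.}
\end{defi}

\begin{theo}\label{tight}
Suppose that $\kappa$ is tightly generically $C^{(n)}$-extendible by proper forcing. Then $\kappa$ is groundwise $\Sigma_{n+1}$-supercompact. Hence the mantle is a ground and $\kappa$ is supercompact in some ground. If $n\geq 2$, then $\kappa$ is $C^{(n)}$-extendible in the mantle.
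\end{theo}

\begin{proof}
Given a set $z$, take $\lambda<\gamma$ in $C^{(n+1)}$ with $\kappa,z\in V_\lambda$. Let $\PP$, $G$ and $j:V_\gamma\to V[G]_{\gamma'}$ be as in Definition \ref{generic}, where $\PP$ is a poset on an ordinal less than $\gamma'$. Since $\gamma'$ is a $\beth$-fixed point of $V[G]$, Theorem \ref{codes} provides a code $r\in V[G]_{\gamma'}$ for $V$ with $\PP_r=\PP$. The $\Pi_{n+1}$ statement $\Psi_{n+1}(r,\lambda,V_\lambda)$ is true in $V[G]$. As $\gamma'\in (C^{(n)})^{V[G]}$, it is also true in $V[G]_{\gamma'}$.

Let $\chi(\kappa,y,z)$ be the statement that there are $r,\alpha,b,i$ such that $\Psi_{n+1}(r,\alpha,b)$ holds, $\alpha<\kappa$, and $i:b\to y$ is an elementary embedding with $i(\crit(i))=\kappa$ and $z\in\ran(i)$. Then
$$V[G]_{\gamma'}\models\chi(j(\kappa),j(V_\lambda),j(z)),$$
as witnessed by $r$, $\lambda$, $V_\lambda$ and $j\rest V_\lambda$. By elementarity, $V_\gamma\models\chi(\kappa,V_\lambda,z)$. Since $\gamma\in C^{(n+1)}$, the witnesses work in $V$ as well. They give an $(n+1)$-embedding for $\kappa$ with $z$ in its range.

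The remaining assertions follow from Theorems \ref{bedrock}, \ref{exact} and \ref{supercompact}.
\end{proof}

\subsection{On Unbounded Resurrection}

Tsaprounis \cite{Tsa} obtained the \emph{Unbounded Resurrection Axioms} from an extendible cardinal. The one for ccc forcing, $\mathrm{UR}(\mathrm{ccc})$, has the following consequence, where $\kappa=\max\{\omega_2,2^{\aleph_0}\}$. For every cardinal $\beta>\kappa$, some ccc extension $V[G]$ contains an elementary embedding $j:H_\beta\to H_{\beta'}^{V[G]}$ with $\crit(j)=\kappa$ and $j(\kappa)>\beta$. By restricting these embeddings to rank-initial segments, we see that $\kappa$ is generically $C^{(1)}$-extendible by ccc forcing. The axiom does not bound the size of the poset, but for ccc posets no bound is needed.

\begin{lemma}\label{ccc}
If $\kappa$ is generically $C^{(n)}$-extendible by ccc forcing, then it is tightly so.
\end{lemma}

\begin{proof}
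Let $j:V_\gamma\to V[G]_{\gamma'}$ be as in Definition \ref{generic}, where $G$ is generic for a ccc complete Boolean algebra $\mathbb{B}$. In $V[G]$, let $\mu=2^{\aleph_1}$ and let $A\subseteq\mu$ code $\mathcal{P}(\omega_1)$. Fix a name $\dot A$ for $A$, and let $\mathbb{B}_0$ be the complete subalgebra of $\mathbb{B}$ generated by the Boolean values of the statements $\check\xi\in\dot A$, for $\xi<\mu$. Then $V[A]=V[G\cap\mathbb{B}_0]$. By the ccc, $|\mathbb{B}_0|\leq(\mu^{\aleph_0})^V$, and this is less than $\gamma'$ because $\gamma'$ is a $\beth$-fixed point of $V[G]$.

Now $V[G]$ is a ccc extension of $V[A]$ with no new subsets of $\omega_1$. An atomless ccc algebra always adds a subset of $\omega_1$: if some condition forces that no real is added, then below that condition the algebra adds a branch through a Suslin tree (see \cite[\S30]{Jech}). Hence $V[G]=V[A]$, and we may replace $\mathbb{B}$ by $\mathbb{B}_0$.
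\end{proof}

Theorem \ref{tight} and Lemma \ref{ccc} yield the following.

\begin{cor}
If $\mathrm{UR}(\mathrm{ccc})$ holds, then the mantle is a ground, and the cardinal $\max\{\omega_2,2^{\aleph_0}\}$ is supercompact in some ground.
\end{cor}

\medskip

We close with two cases that our arguments do not decide. We do not know whether $\Sigma_3$-$\CPFA$ has the full strength of an extendible cardinal, since the identification of $\bar\M$ with $\M$ in Theorem \ref{exact} uses a $\Pi_3$ statement. Nor do we know whether Corollary \ref{strength} holds for semiproper forcing, which need not satisfy Fact \ref{basic}(3).

\end{document}
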